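\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{propo}{Proposition}
\newtheorem*{lemma}{Lemma}

\parskip=\medskipamount

\title{Hamiltonization of Nonholonomic Systems and\\
the Conservation of Energy and Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bloch, Fernandez and Mestdag showed that the motions of a class of
nonholonomic systems are solutions of unconstrained Lagrangian and
Hamiltonian systems. We give a short proof of their theorem, in which
conservation of energy and momentum replaces the Helmholtz conditions.
One formula for the momenta yields the regularity of the Lagrangians,
the Hamiltonians and the constraints in phase space. We also recover the
link with Pontryagin's maximum principle, and we follow the motions
through the configurations where the Lagrangians have poles.
\end{abstract}

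\section{Introduction}

The starting point of this paper is the Hamiltonization theorem of
Bloch, Fernandez and Mestdag \cite{BFM}. Prompted by the work on
quantization in \cite{QB}, they consider a class of nonholonomic systems
that contains the nonholonomic particle, the knife edge and the
vertically rolling disk. They embed the equations of motion in a system
of second-order equations, exhibit two families of regular Lagrangians
for it, and compute the Hamiltonians and the constraints in phase space.
These results are Propositions 1 and 3 of \cite{BFM}, and they are
Propositions \ref{prop:lag} and \ref{prop:ham} below.

The proof in \cite{BFM}, summarized in \cite{MBF}, goes through the
Helmholtz conditions. One solves the algebraic conditions under
genericity assumptions, makes an ansatz, integrates the remaining
partial differential equations and reconstructs the Lagrangian from its
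Hessian. The non-generic cases are discussed afterwards. With the
formulas in hand one can also verify them by substitution. This still
requires the determinant of the Hessian, and the Euler--Lagrange equation
of the one non-cyclic coordinate $r_1$, in which the derivatives of the
coefficients have to cancel.

In this paper we show that neither computation is needed. Each
Lagrangian couples a function of $\dot r_1$ to a term that is homogeneous
of degree one in the velocities. Such a term carries no energy, so
conservation of energy says that $\dot r_1$ is constant. Conservation of
the cyclic momenta gives all the other equations. The Lagrangian is
regular because the momenta can be solved for the velocities by
inspection, and the same solution gives the Hamiltonian. We never
differentiate a coefficient of these Lagrangians, and we need no
genericity assumption.

The ingredients are classical. Homogeneous Lagrangians of the kind we
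use arise when time is treated as a coordinate (see \cite{Lanczos} and
\cite[Section 5.1]{CGM}), and it is an old device to trade one equation
of motion for the energy integral. The Lagrangians and Hamiltonians of
the theorem are due to \cite{BFM}, where the first integrals of our
section 3 are also noted, in the discussion of optimal control. Our
contribution is the observation that these integrals already prove the
theorem. We have not seen this argument in the literature. Later work
takes other routes: anholonomic frames \cite{CM}, isotropic submanifolds
\cite{BFD}, modifications of the metric \cite{BM}, and an inverse problem
for the Lagrange--d'Alembert equations themselves \cite{PMD}.

Sections 2 and 3 set up the nonholonomic systems and their associated
second-order system. Section 4 contains the key lemma and the
Lagrangians, and section 5 the Hamiltonians. In section 6 we deduce the
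statement on Pontryagin's principle. We close with a further application
of the lemma.

\section{Nonholonomic systems}

Let $Q$ have coordinates $(r_1,r_2,s_\alpha)$, with $\alpha=3,\dots,n$.
All functions are assumed smooth, and there is no summation convention.
The systems of \cite{BFM} have Lagrangian and constraints
\begin{equation}\label{system}
L_0=\frac12\Big(I_1\dot r_1^2+I_2\dot r_2^2
+\sum_\alpha I_\alpha\dot s_\alpha^2\Big),
\qquad \dot s_\alpha=-A_\alpha(r_1)\,\dot r_2,
\end{equation}
where the $I_i$ are positive constants. The constraint distribution is
spanned by $\partial_{r_1}$ and
$\partial_{r_2}-\sum_\alpha A_\alpha\partial_{s_\alpha}$. The
Lagrange--d'Alembert principle (see e.g.\ \cite{Bl}) therefore gives
$\ddot r_1=0$ and
$I_2\ddot r_2=\sum_\alpha I_\alpha A_\alpha\ddot s_\alpha$. Put
\[
N(r_1)=\Big(I_2+\sum_\alpha I_\alpha A_\alpha^2\Big)^{-1/2},
\qquad\mbox{so that}\qquad
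\frac{N'}{N}=-N^2\sum_\alpha I_\alpha A_\alpha A_\alpha'.
\]
On the constraints the second equation becomes
$\ddot r_2=(N'/N)\dot r_1\dot r_2$, which says that $\dot r_2/N$ is
constant. The nonholonomic motions are thus the curves for which
\begin{equation}\label{motion}
\dot r_1=v,\qquad \dot r_2=uN,\qquad \dot s_\alpha=-uNA_\alpha,
\end{equation}
with constants $v$ and $u$.

Two examples will accompany us. The nonholonomic particle has
coordinates $(x,y,z)$, with $I_i=1$, $A_3=x$ and $N=(1+x^2)^{-1/2}$. The
vertically rolling disk, of mass $m$ and radius $R$, has coordinates
$(\varphi,\theta,x,y)$, with $(I_i)=(J,I,m,m)$, $A_3=-R\cos\varphi$ and
$A_4=-R\sin\varphi$. For the disk, $N=(I+mR^2)^{-1/2}$ is constant.

\section{The associated second-order dynamics}

Write $(q_a)=(r_2,s_\alpha)$, with $a=2,\dots,n$, and set
\[
E_2=N,\qquad E_\alpha=NA_\alpha .
\]
Let $Q^\circ$ be the open subset of $Q$ on which no $A_\alpha$ vanishes.
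The \emph{second associated system} of \cite{BFM} is the system on
$Q^\circ$ given by $\ddot r_1=0$ and
$\ddot q_a=(E_a'/E_a)\,\dot r_1\dot q_a$. Equivalently,
\begin{equation}\label{sode}
\ddot r_1=0,\qquad \frac{d}{dt}\Big(\frac{\dot q_a}{E_a}\Big)=0 .
\end{equation}
By (\ref{motion}), its solutions that satisfy the constraints are
exactly the nonholonomic motions in $Q^\circ$. As in \cite{BFM}, we
consider only motions with $\dot r_1\neq0$.

This form of the equations suggests a Lagrangian. If we use $r_1$ as a
clock, (\ref{sode}) says that $E_a^{-1}\,dq_a/dr_1$ is constant. This is
the motion of free particles whose masses, proportional to $1/E_a$,
change with the clock. In an arbitrary parameter $t$, their action has
an integrand made of the terms $\dot q_a^2/(E_a\dot r_1)$. Adding a
function of $\dot r_1$ should then make the clock run uniformly.

\section{Lagrangians for the associated system}

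\subsection{Energy and momenta}

In the next statement $q$ is a column vector of any length.

\begin{lemma}
Let $M(r_1)$ be a symmetric invertible matrix and let $\rho''$ be
nowhere zero. On the set $\dot r_1\neq0$, the Lagrangian
\begin{equation}\label{L}
L=\rho(\dot r_1)+\frac{\dot q^{\,T}M^{-1}\dot q}{2\dot r_1}
\end{equation}
is regular, and its Euler--Lagrange equations are equivalent to
$\ddot r_1=0$ and $\frac{d}{dt}(M^{-1}\dot q)=0$.
\end{lemma}

\begin{proof}
The momenta $p=\partial L/\partial\dot q$ and
$p_1=\partial L/\partial\dot r_1$ satisfy
\begin{equation}\label{mom}
\dot q=\dot r_1Mp,\qquad \rho'(\dot r_1)=p_1+\tfrac12\,p^TMp .
\end{equation}
The second relation locally determines $\dot r_1$ as a smooth function
of $(r_1,p_1,p)$, and the first then determines $\dot q$. Hence $L$ is
regular.

The last term of $L$ is homogeneous of degree one in the velocities, so
the energy $e=p_1\dot r_1+p^T\dot q-L$ equals
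$\dot r_1\rho'(\dot r_1)-\rho(\dot r_1)$. Since $q$ is cyclic, the usual
energy identity reads, along any curve,
\[
\dot r_1\Big(\dot p_1-\frac{\partial L}{\partial r_1}\Big)
+\dot q^{\,T}\dot p\;=\;\dot e\;=\;\dot r_1\,\rho''(\dot r_1)\,\ddot r_1 .
\]
The Euler--Lagrange equations $\dot p=0$,
$\dot p_1=\partial L/\partial r_1$ are therefore equivalent to
$\dot p=0$, $\ddot r_1=0$. As $M^{-1}\dot q=\dot r_1p$, this is the
claim.
\end{proof}

\subsection{The two families of Lagrangians}

\begin{propo}\label{prop:lag}
Let $\rho''$ and $\sigma''$ be nowhere zero, and let $C_a$ and
$a_\alpha$ be nonzero constants. On the part of $TQ^\circ$ where
$\dot r_1\neq0$, the function
\[
L_1=\rho(\dot r_1)+\frac1{2N}\Big(C_2\frac{\dot r_2^2}{\dot r_1}
+\sum_\beta C_\beta\frac{\dot s_\beta^2}{A_\beta\dot r_1}\Big)
\]
is a regular Lagrangian for the system (\ref{sode}). If $N$ is constant,
the same holds for
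\[
L_2=\rho(\dot r_1)+\sigma(\dot r_2)
+\frac1{2N}\sum_\beta a_\beta\frac{\dot s_\beta^2}{A_\beta\dot r_1}.
\]
\end{propo}

\begin{proof}
The function $L_1$ is (\ref{L}) with $q=(q_a)$ and
$M=\mathrm{diag}(E_a/C_a)$. The function $L_2$ is the sum of (\ref{L}),
with $q=(s_\alpha)$ and $M=\mathrm{diag}(E_\alpha/a_\alpha)$, and the
uncoupled regular Lagrangian $\sigma(\dot r_2)$. The latter gives
$\ddot r_2=0$, which is the $r_2$-equation of (\ref{sode}) when $N$ is
constant.
\end{proof}

For the particle, and for the disk with $a_3=a_4=-NR$, we obtain
respectively
\[
L_1=\rho(\dot x)+\frac{\sqrt{1+x^2}}{2\dot x}
\Big(C_2\dot y^2+C_3\frac{\dot z^2}{x}\Big),\qquad
L_2=\rho(\dot\varphi)+\sigma(\dot\theta)+\frac1{2\dot\varphi}
\Big(\frac{\dot x^2}{\cos\varphi}+\frac{\dot y^2}{\sin\varphi}\Big).
\]

\section{Hamiltonians and constraints in phase space}

Following \cite{BFM}, we now take $\rho=\frac12I_1\dot r_1^2$ and
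$\sigma=\frac12I_2\dot r_2^2$. The energy of (\ref{L}) is then
$\frac12I_1\dot r_1^2$, while (\ref{mom}) gives
$I_1\dot r_1=p_1+\frac12p^TMp$. So the Legendre transformation is a
diffeomorphism onto the set where $p_1+\frac12p^TMp\neq0$, and the
Hamiltonian of (\ref{L}) is
\begin{equation}\label{H}
H=\frac1{2I_1}\Big(p_1+\tfrac12\,p^TMp\Big)^2 .
\end{equation}
For our two choices of $M$, the expression in parentheses is
\[
P=p_1+\frac N2\Big(\frac{p_2^2}{C_2}
+\sum_\beta A_\beta\frac{p_\beta^2}{C_\beta}\Big),
\qquad
\tilde P=p_1+\frac N2\sum_\beta A_\beta\frac{p_\beta^2}{a_\beta}.
\]

\begin{propo}\label{prop:ham}
The Legendre transformation takes $L_1$ and the constraints in
(\ref{system}) to
\begin{equation}\label{H1}
H_1=\frac{P^2}{2I_1},\qquad C_2p_\alpha=-C_\alpha p_2 .
\end{equation}
If $N$ is constant, it takes $L_2$ and the constraints to
\begin{equation}\label{H2}
H_2=\frac{p_2^2}{2I_2}+\frac{\tilde P^2}{2I_1},\qquad
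I_2N\dot r_1p_\alpha+a_\alpha p_2=0,
\end{equation}
where $\dot r_1$ stands for $\tilde P/I_1$.
\end{propo}

\begin{proof}
The Hamiltonians are given by (\ref{H}), to which $\sigma$ adds
$p_2^2/(2I_2)$ in the second case. By (\ref{mom}), the function
$\dot s_\alpha+A_\alpha\dot r_2$ equals
\[
\dot r_1NA_\alpha\Big(\frac{p_\alpha}{C_\alpha}+\frac{p_2}{C_2}\Big)
\qquad\mbox{or}\qquad
A_\alpha\Big(\frac{N\dot r_1p_\alpha}{a_\alpha}+\frac{p_2}{I_2}\Big)
\]
in the two cases, and the factors in front are nonzero.
\end{proof}

This completes the proof of the theorem of \cite{BFM}. For the disk, with
the same constants as above, (\ref{H2}) reads
\[
H_2=\frac{p_\theta^2}{2I}+\frac1{2J}\Big(p_\varphi
+\tfrac12p_x^2\cos\varphi+\tfrac12p_y^2\sin\varphi\Big)^2,
\qquad I\dot\varphi\,p_x=I\dot\varphi\,p_y=Rp_\theta .
\]

The Lagrangians have poles at the zeros of the $A_\alpha$, and every
motion of the particle or the disk with $\dot r_1\neq0$ eventually meets
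such a zero. The Hamiltonians, on the other hand, are smooth on all of
$T^*Q$. A direct argument, independent of the Lemma, shows that they
describe these motions in full. Let $\mathcal C_1$ and $\mathcal C_2$ be
the subsets of $T^*Q$ defined by the constraints in (\ref{H1}) and
(\ref{H2}), together with $P\neq0$ and $\tilde P\neq0$ respectively.

\begin{propo}\label{prop:global}
The set $\mathcal C_1$ is invariant under the flow of $H_1$. Projection
to $Q$ is a bijection from the solutions in $\mathcal C_1$ to the
nonholonomic motions with $\dot r_1\neq0$. If $N$ is constant, the same
holds for $\mathcal C_2$ and $H_2$.
\end{propo}

\begin{proof}
The $p_a$ are conserved because the $q_a$ are cyclic, and $P$ is
conserved because $H_1$ is a function of $P$. Hence $\mathcal C_1$ is
invariant. With $v=P/I_1$, Hamilton's equations give $\dot r_1=v$ and
$\dot q_a=vE_ap_a/C_a$. On $\mathcal C_1$ this is (\ref{motion}) with
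$u=vp_2/C_2$. Conversely, above each point of $Q$ any values $v\neq0$ and
$u$ belong to exactly one point of $\mathcal C_1$: we must take
$p_2=C_2u/v$ and $p_\alpha=-C_\alpha u/v$, and then $P=I_1v$ fixes $p_1$.

For $H_2$, the $p_a$ are again conserved. So is $\tilde P$, since it
Poisson commutes with $p_2$. With $v=\tilde P/I_1$ and $u=p_2/(I_2N)$,
Hamilton's equations give $\dot r_1=v$, $\dot r_2=uN$ and
$\dot s_\alpha=vE_\alpha p_\alpha/a_\alpha$. The constraints read
$vp_\alpha/a_\alpha=-u$, so we again obtain (\ref{motion}), and again $v$
and $u$ determine the momenta.
\end{proof}

\section{Pontryagin's maximum principle}

The same Hamiltonians arise from an optimal control problem
\cite{BFM,CDC}. For a controlled system $\dot x=f(x,u)$ with running cost
$G$, the \emph{optimal Hamiltonian} of \cite{BFM} is the value of
$\langle p,f\rangle-G$ at its stationary point in $u$. The next statement
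is Proposition 4 of that paper. In it, the $E_a(r_1)$ may be any
nowhere vanishing functions.

\begin{propo}\label{prop:pmp}
Consider the controlled system $\dot r_1=u_1$, $\dot q_a=E_au_a$, with
$u_1\neq0$. The cost
$G_1=\frac12\big(I_1u_1^2+\sum_aC_aE_au_a^2/u_1\big)$ has the optimal
Hamiltonian
\[
\frac1{2I_1}\Big(p_1+\frac12\sum_aE_a\frac{p_a^2}{C_a}\Big)^2 .
\]
If the $r_2$-equation is taken to be $\dot r_2=u_2$, the cost
$G_2=\frac12\big(I_1u_1^2+I_2u_2^2
+\sum_\alpha a_\alpha E_\alpha u_\alpha^2/u_1\big)$ has the optimal
Hamiltonian
\[
\frac{p_2^2}{2I_2}+\frac1{2I_1}\Big(p_1
+\frac12\sum_\alpha E_\alpha\frac{p_\alpha^2}{a_\alpha}\Big)^2 .
\]
Both hold where the expression in parentheses is nonzero. For the $E_a$
of section 3, they are $H_1$ and $H_2$.
\end{propo}

\begin{proof}
The map from controls to velocities is a linear isomorphism. In terms of
the velocities, $G_1$ is (\ref{L}) with $M=\mathrm{diag}(E_a/C_a)$, and
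$G_2$ is $\frac12I_2\dot r_2^2$ plus (\ref{L}) with
$M=\mathrm{diag}(E_\alpha/a_\alpha)$. Taking the stationary value in $u$
is therefore the Legendre transformation, whose result is given by
(\ref{H}).
\end{proof}

\section{Related Directions and Conclusions}

The Lemma does not require $M$ to be diagonal, and this freedom can be
used to remove the poles from the Lagrangian as well. Put
$w_\alpha=\dot s_\alpha+A_\alpha\dot r_2$. In the spirit of the modified
metrics of \cite{BM}, consider
\[
L_3=\rho(\dot r_1)+\frac1{2\dot r_1}
\Big(\frac{\dot r_2^2}{N}+\sum_\alpha w_\alpha^2\Big).
\]
The quadratic form in parentheses is positive definite at every point of
$Q$, so $L_3$ is regular wherever $\dot r_1\neq0$. By the Lemma, its
Euler--Lagrange equations say that $\dot r_1$, the $w_\alpha$ and
$\dot r_2/N+\sum_\alpha A_\alpha w_\alpha$ are constant. The solutions
with all $w_\alpha=0$ are exactly the motions (\ref{motion}) with
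$v\neq0$. Thus $L_3$ is a Lagrangian for another associated second-order
system, and it is regular across the zeros of the $A_\alpha$.

Two limits should be kept in mind. Like the theorem we have reproved,
our argument leaves out the motions with $\dot r_1=0$, for which the
clock stands still. It also produces Lagrangians without classifying
them. We have not addressed the separate results of \cite{BFM} on the
first and third associated systems, and for non-existence results the
Helmholtz conditions remain the natural tool.

\end{document}
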